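\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\Zp{\Z_p}
\def\Qp{\Q_p}
\def\bG{\mathbf{G}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Sel{\mathrm{Sel}}
\def\rk{\mathrm{rk}}
\def\ord{\mathrm{ord}}
\def\cyc{\mathrm{cyc}}
\def\too{\longrightarrow}
\def\bmu{\boldsymbol{\mu}}

\title[Selmer rank in families of towers]
{The order of growth of Selmer rank in families of nonabelian towers}
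\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur and Rubin showed that parity can force the $p$-Selmer rank of an
elliptic curve in the $n$-th layer of a $\PGL_2(\Zp)$-tower to be at
least a constant times $p^{2n}$. We prove a matching upper bound for
almost all towers in suitable families. More generally, if a
one-parameter family of $p$-adic Lie towers degenerates to the
cyclotomic tower, then Mazur's cotorsion conjecture at that one point
implies Harris's torsion conjecture for all but finitely many of the
towers with open, torsion-free image. No assumption on $\mu$-invariants
is needed.

For example, take $p=691$, and let $E/\Q$ have good ordinary reduction
at $p$ and conductor $N$, with $-N$ a nonsquare mod $p$. For all but
finitely many $k\equiv12\pmod{690}$, the Selmer rank of $E$ in the
projective tower of the ordinary eigenform of level one and weight $k$
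lies between two positive multiples of $p^{2n}$.
\end{abstract}

\maketitle

\section*{Introduction}

How fast does the rank of an elliptic curve grow in a nonabelian tower
of number fields? Mazur and Rubin \cite{MR} gave a general lower bound.
Suppose the Galois group of the tower is open in $\PGL_2(\Zp)$, so that
the $n$-th layer $F_n$ has degree about $p^{3n}$. They proved, under a
parity hypothesis and some local ones, that the $p$-Selmer rank
$\rk_p(E/F_n)$ is at least $Bp^{2n}$ with $B>0$. If root numbers are the
main source of rank, then $p^{2n}$ should be the true order of growth.

For ordinary $E$ this is a question about an Iwasawa module. In a tower
whose group $G$ is a $p$-adic Lie group of dimension $d$, the Selmer
rank is $O(p^{(d-1)n})$ if the dual Selmer group over the whole tower is
torsion over $\Zp[[G]]$, and otherwise it is proportional to the degree
(Harris \cite{Ha1,Ha2}). The first alternative is Mazur's conjecture for
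the cyclotomic tower and Harris's conjecture for division towers, and we
use the latter name in general.

The known general results concern towers that contain the cyclotomic
$\Zp$-extension. They require in addition that a $\mu$-invariant
vanish, as in Coates and Howson \cite{CH} and Ray \cite{Ray}, or that
$G$ be solvable, as in \cite{HV,CFKS}, or they assume a stronger
conjecture, as in Hung and Lim \cite{HL}. For semisimple $G$ there is a
real obstacle, found by Balister and Howson \cite{BH}: the augmentation
ideal of $\Zp[[G]]$ has finite coinvariants and is not torsion. So
Nakayama's lemma cannot carry information about ranks up the tower.
A $\PGL_2$-tower, moreover, contains no $\Zp$-extension to start from.

In this paper we bring the information in from a neighboring tower
instead. Suppose that the towers are cut out by the members $\rho_x$ of a
one-parameter $p$-adic family of Galois representations, and that one
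member is cyclotomic up to semisimplification. Theorem \ref{main} says
that Mazur's conjecture at that member implies Harris's conjecture for
all but finitely many $\rho_x$ with open, torsion-free image. By the
theorems of Kato and Rohrlich, this gives unconditional results for
\emph{every} elliptic curve over $\Q$ with good ordinary reduction at
$p$. In particular the exponent of Mazur and Rubin is exact for almost
all towers in the Hida family of $\Delta$ at $p=691$, and in families
inside the free pro-$p$ extensions studied in \cite{MR}.

The representation whose Selmer group we study is also allowed to vary.
Granting the algebraic independence of $p$-adic logarithms of algebraic
numbers, recently announced by OpenAI \cite{OA2}, we obtain Harris's
conjecture for almost all members of a Hida family through an exotic
form of weight one. This holds in any fixed tower in which $p$ has
infinite decomposition groups and, for members with coefficients in
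$\Zp$, in their own $\GL_2$-towers (Theorem \ref{wtone}).

We do not prove Harris's conjecture for a prescribed curve and a
prescribed tower. The exceptional sets are finite, but we do not locate
them, so the division towers of individual elliptic curves remain out of
reach.

The proof counts zeros. We test a presentation matrix of the Selmer
module on algebraic representations of large dimension $D$. A suitable
minor has valuation $O(D)$ at the cyclotomic point, and vanishes to
order at least $D/2$ at each point where the conjecture fails. As in
Jensen's formula, this bounds the number of such points. That large
algebraic representations detect Iwasawa ranks is an idea of Marshall
\cite{Mar}, sharpened by Fu \cite{Fu}, for products of copies of $\SL_2$.
Controlling kernels by a normalized determinant goes back to L\"uck
\cite{Lu}. Propagation along a family with the tower held fixed is
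familiar from \cite{EPW}.

The main theorem is stated in \S\ref{setting} and applied in
\S\ref{apps}. The algebra is developed in \S\ref{kernels} and
\S\ref{zeros}, and \S\ref{proofs} completes the proof.

\section{Setting and main theorem}
\label{setting}

Fix an odd prime $p$, a number field $K$, and a finite set $S$ of places
containing those above $p$ and $\infty$. Let $K_S$ be the maximal
extension unramified outside $S$, and $G_S=\Gal(K_S/K)$. Write $K_n$ for
the layers of the cyclotomic $\Zp$-extension of $K$, and $\Gamma$ for
its Galois group. Let $v_p$ be the valuation of $\bar\Q_p$ with
$v_p(p)=1$.

Let $R$ be an integral domain containing $\Lambda=\Zp[[t]]$ and finite
over it. A \emph{point} is a continuous $\Zp$-algebra homomorphism
$x:R\to\cO_x$, where $\cO_x$ is the ring of integers of a finite
extension $L_x$ of $\Qp$. Its kernel is a prime of height one. Points
with the same kernel are counted as one, and we enlarge $L_x$ when
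convenient. A point is \emph{rational} if its image is $\Zp$.

Fix a free $R$-module $T$ of rank $h$ with a continuous action of $G_S$
and, for each $v\mid p$, a $G_{K_v}$-equivariant free quotient $T_v^-$.
Put $V_x=T\otimes_{R,x}L_x$. For $K\subset F\subset K_S$ finite over $K$,
and $B=L_x$ or $L_x/\cO_x$, define
$$
\Sel(T\otimes B/F)=\ker\Bigl(H^1(K_S/F,T\otimes_RB)\too
 \bigoplus_{v\mid p}\bigoplus_{w\mid v}H^1(F_w,T_v^-\otimes_RB)\Bigr),
$$
and let $\rk(V_x/F)=\dim_{L_x}\Sel(V_x/F)$.

\begin{defn}
\label{hp}
Let $F_\infty\subset K_S$ be Galois over $K$, with group $G$ a
torsion-free pro-$p$ $p$-adic Lie group of dimension $d\ge1$. Choose an
open normal uniform subgroup $H$, and let $F_n$ be the fixed field of
$H^{p^n}$. We say that $V_x$ has the \emph{Harris property} over
$F_\infty$ if
\begin{itemize}
\item
the Pontryagin dual of $\varinjlim\Sel(T\otimes(L_x/\cO_x)/F_n)$ is a
torsion $\cO_x[[G]]$-module, and
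\item
$\rk(V_x/F_n)=O(p^{(d-1)n})$.
\end{itemize}
The choice of $H$ is immaterial, since $\rk(V_x/F)$ increases with $F$.
\end{defn}

\begin{exa}
\label{av}
Let $A/K$ be an abelian variety with good reduction outside $S$ and good
ordinary reduction above $p$. Take $T=T_p(A)\otimes R$, with $T_v^-$
given by the Tate module of the reduction. Then $\rk(V_x/F)$ is the
corank $\rk_p(A/F)$ of the $p$-power Selmer group, and that group is
contained in the one defined above \cite[\S4]{CG}. So the Harris property
implies Harris's conjecture for $A$.
\end{exa}

Now fix a split connected reductive group $\bG$ over $\Zp$, of dimension
$d$, and a continuous homomorphism with pro-$p$ image
$$
\rho:G_S\too\bG(R).
$$
Write $\rho_x$ for its specialization at $x$ and $G_x$ for the image of
$\rho_x$. Call $x$ \emph{large} if it is rational and $G_x$ is
torsion-free and open in $\bG(\Zp)$. In that case let $F_{x,\infty}$ and
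$F_{x,n}$ be the extensions of $K$ cut out by $\rho_x$ and by $\rho_x$
modulo $p^n$.

We say that $\rho$ is \emph{cyclotomic at $x_0$} if there are a
character $\kappa:\Gamma\to\cO_{x_0}^\times$ of infinite order and a
nontrivial cocharacter $\lambda$ of a split maximal torus of $\bG$, such
that $\rho_{x_0}$ and $\lambda\circ\kappa$ have the same
semisimplification in every algebraic representation of $\bG$. The point
$x_0$ need not be rational.

\begin{thm}
\label{main}
Suppose there is a point $x_0$ such that:
\begin{itemize}
\item
$\rho$ is cyclotomic at $x_0$,
\item
$\rk(V_{x_0}/K_n)$ is bounded independently of $n$.
\end{itemize}
Then for all but finitely many large points $x$, the representation
$V_x$ has the Harris property over $F_{x,\infty}$. In particular
$$
\rk(V_x/F_{x,n})=O(p^{(d-1)n}).
$$
\end{thm}

The same argument proves an easier companion, in which the tower stays
fixed and all points are allowed.

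\begin{thm}
\label{fixed}
Let $F_\infty\subset K_S$ be Galois over $K$ with uniform group $G$, in
which the primes above $p$ have infinite decomposition groups. Let $F_n$
be the fixed field of $G^{p^n}$. If $\rk(V_{x_0}/F_n)=o([F_n:K])$ for one
point $x_0$, then $V_x$ has the Harris property over $F_\infty$ for all
but finitely many points $x$.
\end{thm}

\begin{rem}
For abelian varieties, upper bounds for Selmer ranks are also upper
bounds for Mordell--Weil ranks. The lower bounds quoted below pass to
Mordell--Weil ranks by the finiteness of Shafarevich--Tate groups
announced in \cite{OA1}. None of our proofs uses that result.
\end{rem}

\section{Applications}
\label{apps}

We consider three kinds of family:
\begin{itemize}
\item
two-dimensional families with a reducible member (\S\ref{eis}),
\item
families inside a free pro-$p$ extension (\S\ref{free}),
\item
Hida families with a member of weight one (\S\ref{one}).
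\end{itemize}
The results of \S\ref{eis} and \S\ref{free} are unconditional. They use
the theorem of Kato and Rohrlich \cite{Ka,Ro}: if $E$ is an elliptic
curve over $\Q$ and $K/\Q$ is abelian, then $\rk_p(E/K_n)$ is bounded.
We write $N_E$ for the conductor of $E$, and $a_n\asymp b_n$ if
$a_n/b_n$ lies between two positive constants.

\subsection{Families with a reducible member}
\label{eis}

\begin{thm}
\label{pgl}
Let $p\ge5$ and let $\varrho:G_\Q\to\GL_2(R)$ be continuous and
unramified outside a finite set. Suppose that some $\varrho_{x_0}$ is
reducible, and that the ratio of its two characters has infinite order.
For rational $x$, let $\Q_{x,n}$ be the field cut out by
$G_\Q\to\PGL_2(\Z/p^n\Z)$.

Let $E/\Q$ be any elliptic curve with good ordinary reduction at $p$.
Then
$$
\rk_p(E/\Q_{x,n})=O(p^{2n})
$$
for all but finitely many of the rational $x$ for which $\varrho_x$ has
open image in $\PGL_2(\Zp)$.
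\end{thm}

\begin{proof}
The ratio is the product of a character of finite order and a character
$\kappa$ of the cyclotomic $\Zp$-extension of $\Q$. Let $K$ be the
abelian field cut out by the first factor, and let
$\rho:G_K\to\PGL_2(R)$ be induced by $\varrho$. Its image modulo the
maximal ideal is unipotent, so its image is pro-$p$. It is cyclotomic at
$x_0$, with $\lambda(z)=\mathrm{diag}(z,1)$. Since $p\ge5$, the group
$\PGL_2(\Qp)$ has no element of order $p$, so the points in question are
large. Apply Theorem \ref{main} to Example \ref{av}, using the theorem of
Kato and Rohrlich, and note that $\Q_{x,n}\subset F_{x,n}$.
\end{proof}

Take $p=691$. For each positive $k\equiv12\pmod{690}$ there is a unique
normalized ordinary cuspidal eigenform $f_k$ of level one and weight $k$
over $\bar\Q_p$, and it has coefficients in $\Zp$. Indeed, Hida's
algebra for these weights is $\Lambda$, because in weight $12$ there is
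only $\Delta$ \cite{Hi}. A reflexive stable lattice in its Galois
representation is free, and gives $\varrho:G_\Q\to\GL_2(\Lambda)$,
unramified outside $p$ and $\infty$. Let $\Q_{k,n}$ be the layers of the
projective tower in weight $k$.

\begin{cor}
\label{delta}
Let $p=691$, and let $E/\Q$ have good ordinary reduction at $p$, with
$-N_E$ a nonsquare mod $p$. Then for all but finitely many
$k\equiv12\pmod{690}$,
$$
\rk_p(E/\Q_{k,n})\asymp p^{2n}.
$$
\end{cor}

\begin{proof}
Let $\xi\in\Lambda$ be the constant term of the Eisenstein family of
these weights. It is not a unit, since $p$ divides the numerator of
$B_{12}$, and it is not divisible by $p$ \cite{FW}. So it vanishes at
some point $x_0$. There the cuspidal family meets the Eisenstein family
\cite[\S4]{W2}, so $\varrho_{x_0}$ has semisimplification $1\oplus\psi$.
If $\psi$ had finite order it would be an odd Dirichlet character of
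$p$-power conductor, and $x_0(\xi)=L(0,\psi)/2$ would be nonzero. Each
$f_k$ has open image, because a form of level one has no complex
multiplication \cite{Ri}. Theorem \ref{pgl} now gives the upper bound.

The residual ratio is $\omega^{11}$, where $\omega$ is the cyclotomic
character mod $p$, and it has order $690$. So the maximal normal pro-$p$
subgroup of the projective image has fixed field $\Q(\bmu_p)$. As shown
in the proof of \cite[Corollary 2.5]{MR}, the hypothesis on $N_E$ makes
$\rk_p(E/\Q(\bmu_p))$ odd. The tower is unramified at the bad primes of
$E$, so the lower bound is \cite[Theorem 2.2]{MR}.
\end{proof}

\subsection{Families inside a free pro-$p$ extension}
\label{free}

Let $p\ge5$, and let $K$ be an imaginary quadratic field with character
$\chi_K$ and class number prime to $p$. By \cite[\S2.2]{MR}, the maximal
pro-$p$ extension of $K$ unramified outside $p$ has Galois group over
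$\Q$ equal to $\Phi\rtimes\{1,c\}$. Here $\Phi$ is free pro-$p$ on two
generators $\sigma,\tau$, with $c\sigma c=\sigma$ and
$c\tau c=\tau^{-1}$. Define a representation $\varrho$ over $\Lambda$ by
$$
c\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma\mapsto\begin{pmatrix}1+p&0\\0&1\end{pmatrix},\qquad
\tau\mapsto\begin{pmatrix}1&t\\t&1\end{pmatrix}
 \begin{pmatrix}1&-t\\-t&1\end{pmatrix}^{-1}.
$$
Rational points correspond to values $t\in p\Zp$.

\begin{cor}
Let $E/\Q$ have good ordinary reduction at $p$. For all but finitely
many $t\in p\Zp$ we have $\rk_p(E/\Q_{t,n})=O(p^{2n})$, and if
$\chi_K(N_E)=1$ then $\rk_p(E/\Q_{t,n})\asymp p^{2n}$.
\end{cor}

\begin{proof}
Theorem \ref{pgl} applies with base point $t=0$. For $t\ne0$ the
logarithms of $\varrho_t(\sigma)$ and $\varrho_t(\tau)$ generate
$\mathfrak{pgl}_2$, so the projective image is open. The lower bound
follows from \cite[Theorems 1.3 and 2.2]{MR}.
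\end{proof}

Thus, outside a countable set of $t$, a single tower serves for all
these curves at once.

\begin{exa}
The same field gives towers of every split semisimple type $\bG$. Choose
$\lambda$ so that the integers $\langle\alpha,\lambda\rangle$, for the
roots $\alpha$, are distinct and nonzero. Send $\sigma$ to $\lambda(1+p)$
and $\tau$ to $\prod_\alpha u_\alpha(t)$, where the $u_\alpha$
parametrize the root subgroups. Killing $\tau$ gives a $\Zp$-extension of
$K$ that is abelian over $\Q$, so this family is cyclotomic at $t=0$. For
small $t\ne0$ the logarithm of the image of $\tau$ has a nonzero
component in each root space. The image of $\Phi$ is then open, and it
lies in the first congruence subgroup, so $t$ is large. By Theorem
\ref{main}, every $E/\Q$ with good ordinary reduction at $p$ satisfies
Harris's conjecture in all but finitely many of these towers.
\end{exa}

\subsection{Hida families with a member of weight one}
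\label{one}

This subsection, and no other, uses the following statement.
\begin{itemize}
\item[(L)]
If $p$-adic logarithms of algebraic numbers that are $p$-adic units are
linearly independent over $\Q$, then they are algebraically independent.
\end{itemize}
It is a case of the $p$-adic Schanuel conjecture, a proof of which is
announced in \cite{OA2}.

Let $g$ be a newform of weight one and level prime to $p$, whose
projective Galois image is $A_4$, $S_4$ or $A_5$. Fix
$\iota:\bar\Q\to\bar\Q_p$. Assume that the residual representation of
$g$ is absolutely irreducible, with distinct Frobenius eigenvalues at
$p$. By \cite{W1}, a $p$-stabilization of $g$ is the specialization of a
Hida family at a point $x_0$. The representation of $G_\Q$ attached to
the family is free of rank two over its coefficient ring $R$, with a
free unramified quotient of rank one at $p$. We take it as $T$. Let
$K^g$ be the field generated by $\bmu_p$ and the field cut out by
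$V_{x_0}$.

\begin{thm}
\label{wtone}
Assume {\rm(L)}.
\begin{enumerate}
\item
For all but finitely many rational points $x$ corresponding to classical
forms of weight at least $2$, the representation $V_x$ has the Harris
property over the $\GL_2$-extension of $K^g$ that it cuts out.
\item
Let $F_\infty\supset K\supset K^g$ be Galois over $\Q$ and finitely
ramified, with $K/\Q$ finite and $F_\infty/K$ as in Theorem \ref{fixed},
of dimension $d$. Then $V_x$ has the Harris property over $F_\infty$ for
all but finitely many $x$. In particular, for all but finitely many
newforms $f$ of weight two in the family, the abelian variety $A_f$
satisfies
$$
\mathrm{rank}_\Z A_f(F_n)=O(p^{(d-1)n}).
$$
\end{enumerate}
\end{thm}

Every finitely ramified $p$-adic Lie extension of $\Q$ with infinite
decomposition groups at $p$ has the form in (2) after a finite
enlargement. There are infinitely many points as in (1) whenever $x_0$ is
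rational, because the family is \'etale over weight space at $x_0$
\cite{BD}.

The input at $x_0$ is the next lemma. Compare \cite{GV,Mak}, where Selmer
groups of Artin representations are related to regulators in this way.

\begin{lem}
\label{artin}
Assume {\rm(L)}. If $F\supset K^g$ is finite and Galois over $\Q$, then
$\rk(V_{x_0}/F)\le2$.
\end{lem}

\begin{proof}
Let $V$ be the representation of $g$ over $\bar\Q$. The kernel of the
chosen quotient at $\iota$ is an eigenline of a nonscalar Frobenius, so
it is spanned by a vector $\ell\in V$. For $\gamma\in\Gal(F/\Q)$, the
corresponding line at $\iota\gamma$ is spanned by $\gamma^{-1}\ell$. The
projective image of the complex conjugations generates a group
containing a Klein four-group, which fixes no line. So we can choose
$\iota_\infty:\bar\Q\to\C$ whose complex conjugation $c$ makes $\ell$
and $c\ell$ independent.

Let $[F:\Q]=2r$, and let $\epsilon_1,\dots,\epsilon_{r-1}$ be independent
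units of $F$. Since $G_F$ acts trivially on $V$, a Selmer class is a
homomorphism. By class field theory it is determined by its restriction
to the local units above $p$, and that restriction kills the global
units. The local conditions force it to have the form
$\sum_\gamma a_\gamma\log_p(\iota\gamma(\cdot))\,\gamma^{-1}\ell$ with
$a_\gamma\in\bar\Q_p$. So it suffices to show that the $2r$ vectors
$$
\bigl(\log_p\iota\gamma\epsilon_i\bigr)_{i}\otimes\gamma^{-1}\ell
$$
span a space of dimension $2r-2$.

Their coordinates are linear forms, with algebraic coefficients, in the
numbers $\log_p\iota\epsilon_j$. These numbers are algebraically
independent by (L). Hence the rank is at least the rank obtained by
substituting $\log|\iota_\infty\epsilon_j|$ for them. After this
substitution, $\gamma$ and $c\gamma$ have the same first factor
$(\log|\iota_\infty\gamma\epsilon_i|)_i$, and their second factors span
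$V$. By Dirichlet's theorem the first factors span a space of dimension
$r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wtone}]
For (1), take $K=K^g$ and $\bG=\PGL_2\times\GL_1$. Let $\rho$ consist of
the projective representation of $T$ and the cyclotomic character
$\cyc$. It is trivial modulo the maximal ideal of $R$, and at $x_0$ it is
$(1,\cyc)$, which is cyclotomic. By Lemma \ref{artin}, Theorem \ref{main}
applies.

Let $x$ be a rational point of weight $k\ge2$. The family has a
nondihedral member, so the form at $x$ has no complex multiplication,
and it has open image \cite{Ri}. On $G_K$ the representation $V_x$ is
trivial mod $p$ and has determinant $\cyc^{k-1}$. Therefore $x$ is large,
and $F_{x,\infty}$ is the field cut out by $V_x$.

The first assertion of (2) follows from Theorem \ref{fixed} and Lemma
\ref{artin}. If $x$ corresponds to $f$, with Hecke field $\Q(f)$, the
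Kummer map embeds $(A_f(F_n)\otimes\Q)\otimes_{\Q(f)}L_x$ in
$\Sel(V_x/F_n)$ \cite[\S4]{CG}. This gives the second.
\end{proof}

\section{Kernels of matrices over Iwasawa algebras}
\label{kernels}

Let $\cO$ be the ring of integers of a finite extension $L$ of $\Qp$,
with uniformizer $\pi$ and residue field $\F$. Let $H$ be a uniform
pro-$p$ group of dimension $d\ge1$, with generators $h_1,\dots,h_d$. By a
\emph{quotient of depth $N$} we mean a quotient ring $A$ of $\cO[[H]]$,
free of finite rank over $\cO$, such that $(h_i-1)^N\in\pi A$ for every
$i$.

\begin{lem}
\label{modp}
Suppose $u\in\cO[[H]]$ is not divisible by $\pi$. There is a constant
$C$, depending only on $H$ and on $u$ mod $\pi$, such that every quotient
$A$ of depth $N$ satisfies
$$
\dim_\F A/(\pi A+uA)\le CN^{d-1}.
$$
\end{lem}

\begin{proof}
Let $\n$ be the maximal ideal of $\Omega=\F[[H]]$. The associated graded
ring is $\F[X_1,\dots,X_d]$, where $X_i$ is the symbol of $h_i-1$
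\cite[Theorem 7.24]{DDMS}. The kernel $I$ of $\Omega\to A/\pi A$ is open.
Its graded ideal contains each $X_i^N$, hence every form of degree at
least $dN$. Thus $I\supset\n^{dN}$, and the space in question is a
quotient of $\Omega/(\n^{dN}+u\Omega)$. The dimension of the latter is at
most that of the polynomials of degree less than $dN$ modulo the nonzero
symbol of $u$, which is $O(N^{d-1})$.
\end{proof}

Now let $G$ be a torsion-free pro-$p$ group containing $H$ as an open
normal subgroup. Then $\cO[[G]]$ is a Noetherian domain
\cite[Theorem C]{AB}, so it has a skew field of fractions. Call a square
matrix over $\cO[[G]]$ \emph{regular} if it is invertible over this skew
field, and \emph{singular} otherwise. Say that a representation of $G$
over $L$ has \emph{depth $N$} if its restriction to $H$ is a direct sum
of at most $[G:H]$ modules $A\otimes L$, with each $A$ a quotient of
depth $N$. For instance, $L[G/H^{p^n}]$ has depth $p^n$.

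\begin{prop}
\label{dich}
Let $M$ be a $b\times b$ matrix over $\cO[[G]]$. There is a constant $C$
such that for every representation $W$ of depth $N$:
\begin{enumerate}
\item
if $M$ is regular, then $\dim\ker(M\mid W^b)\le CN^{d-1}$,
\item
if $M$ is singular, then $\dim\ker(M\mid W^b)\ge\dim W-CN^{d-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in\cO[[G]]$ be nonzero. Left multiplication by $u$ is an
injective endomorphism of $\cO[[G]]$, which is a free right
$\cO[[H]]$-module of finite rank. Its cokernel is therefore torsion, so
$u\cO[[G]]$ contains a nonzero $u'\in\cO[[H]]$. Applying Lemma \ref{modp}
to $u'$ divided by a suitable power of $\pi$, we get
\begin{equation}
\label{elt}
\dim\ker(u\mid W)=\dim W/uW\le\dim W/u'W=O(N^{d-1}).
\end{equation}

If $M$ is regular, clearing denominators gives a matrix $M'$ over
$\cO[[G]]$ with $M'M=u\cdot1$ and $u\ne0$. So (1) follows from
\eqref{elt}. If $M$ is singular, there is a nonzero column $(a_j)$ over
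$\cO[[G]]$ killed by $M$. Then $w\mapsto(a_jw)$ maps $W$ into the kernel
of $M$, and (2) follows from \eqref{elt} applied to a nonzero $a_j$.
\end{proof}

We next construct test representations that make sense for all the
towers in a family at once. For $s\ge1$ let $H_s$ be the kernel of
$\bG(\Zp)\to\bG(\Z/p^s\Z)$. It is uniform, and $H_s^{p^n}=H_{s+n}$. As
generators we take the root elements $u_\alpha(p^s)$ and the elements
$\nu(1+p^s)$, where $\nu$ runs through a basis of the cocharacters of the
split maximal torus.

\begin{prop}
\label{test}
Let $\lambda$ be a nontrivial cocharacter of that torus. There are a
constant $C$ and algebraic representations $W_m$ of $\bG$ over $\Zp$, for
$m\ge1$, free of rank $D_m\ge m^d/d!$, such that:
\begin{enumerate}
\item
for every $s$, the $H_s$-module $W_m\otimes\Qp$ is $A\otimes\Qp$ for a
quotient $A$ of $\Zp[[H_s]]$ of depth $Cm$,
\item
every weight $a$ of $\lambda$ on $W_m$ satisfies $|a|\le Cm$ and has
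multiplicity at most $Cm^{d-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a faithful representation $U$ of $\bG$ over $\Zp$, and put
$U_m=(\Zp\oplus U)^{\otimes m}$. Let $W_m$ be the intersection of
$\End(U_m)$ with the $\Qp$-span of $\bG(\Qp)$, with $\bG$ acting by left
multiplication. The dual of $W_m\otimes\Qp$ is the space of functions on
$\bG$ given by polynomials of degree at most $m$ in the matrix entries of
$U$. Some $d$ of these entries are algebraically independent, so
$D_m\ge\binom{m+d}{d}$.

Let $A$ be the image of $\Zp[[H_s]]$ in $\End(U_m)$. Since $H_s$ is
Zariski dense, $A\otimes\Qp=W_m\otimes\Qp$. A root element acts on $U_m$
unipotently, with order of unipotence $O(m)$. An element $\nu(1+p^s)$
acts diagonalizably, with eigenvalues $(1+p^s)^a$ for integers
$a=O(m)$. So each generator satisfies in $A$ a monic polynomial over
$\Zp$, of degree $O(m)$, that is congruent mod $p$ to a power of $X-1$.
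This proves (1).

The bound on $|a|$ is clear. The multiplicity of $a$ is the dimension of
the cokernel of $u=\lambda(1+p)-(1+p)^a\in\Zp[[H_1]]$ on $W_m\otimes\Qp$.
Modulo $p$ this $u$ is nonzero and independent of $a$, so (2) follows
from (1) and Lemma \ref{modp}.
\end{proof}

\section{Counting singular points in a family}
\label{zeros}

Fix a point $x_0$ of $R$, and write $\cO=\cO_{x_0}$.

\begin{lem}
\label{jensen}
There is a constant $c$ with the following property. If $\delta\in R$
lies in $\p_i^eR_{\p_i}$ for $r$ distinct primes $\p_1,\dots,\p_r$ of
height one, then
$$
re\le c\,v_p(x_0(\delta)).
$$
\end{lem}

\begin{proof}
We may assume that $\delta\ne0$, and we may replace $R$ by its
normalization. Let $\m$ be the maximal ideal of $R$, and $\ord_R(\delta)$
the largest $j$ with $\delta\in\m^j$. Since $x_0(\m)$ lies in the maximal
ideal of $\cO$, it is enough to bound $re$ by a constant times
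$\ord_R(\delta)$. When $R=\Lambda$, unique factorization gives
$re\le\ord_\Lambda(\delta)$.

In general, the norm of $\delta$ to $\Lambda$ has at least $re$ prime
factors, counted with multiplicity. Therefore
$$
re\le\ord_\Lambda(\mathrm{Norm}\,\delta)=\sum_wf_w\,w(\delta),
$$
where $w$ runs through the normalized extensions of the valuation
$\ord_\Lambda$ to the fraction field of $R$, and $f_w$ is the residue
degree. Each $w$ is a divisorial valuation centered at $\m$. The theorem
of Izumi and Rees \cite{Re,HS} says that such a valuation on a complete
Noetherian local domain is at most a constant times $\ord_R$.
\end{proof}

\begin{prop}
\label{count}
Let $M_m$ be square matrices over $R$ of size $bD_m$, with $b,D_m\ge1$.
Suppose there is a $B$ such that, for all large $m$, the matrix
$x_0(M_m)$ has a minor of size at least $(b-\frac14)D_m$ and valuation at
most $BD_m$. Then there are only finitely many points $x$ such that
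$$
\dim\ker x(M_m)\ge\tfrac34D_m\quad\text{for all large $m$}.
$$
\end{prop}

\begin{proof}
Take $r$ such points, and an $m$ large enough for all of them. Let
$\delta\in R$ be a minor of $M_m$ as in the hypothesis, and let $\p$ be
the kernel of one of the points. Over $R_\p$, row and column operations
turn $M_m$ into the direct sum of an identity matrix of size at most
$(b-\frac34)D_m$ and a matrix with entries in $\p R_\p$. These operations
preserve the ideal generated by the minors of a given size. Hence
$\delta\in\p^eR_\p$ with $e=\lceil D_m/2\rceil$. Lemma \ref{jensen} gives
$rD_m/2\le cBD_m$, so $r\le2cB$.
\end{proof}

Let $\Pi$ be the maximal pro-$p$ quotient of $G_S$, and $\cR=R[[\Pi]]$.
Both $\rho$ and $G_S\to\Gamma$ factor through $\Pi$. A point $x$ and a
quotient $G$ of $\Pi$ give a ring homomorphism $\cR\to\cO_x[[G]]$. We
write $M_{x,G}$ for the image under it of a matrix $M$.

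\begin{thm}
\label{alg}
Suppose $\rho$ is cyclotomic at $x_0$, and let $M$ be a $b\times b$
matrix over $\cR$ with $\det M_{x_0,\Gamma}\ne0$. Then $M_{x,G_x}$ is
regular for all but finitely many large points $x$.
\end{thm}

\begin{proof}
Take $W_m$ and $C$ from Proposition \ref{test}. The ring $\cR$ acts on
$W_m\otimes R$ through $\rho$, so $M$ acts on $(W_m\otimes R)^b$ by a
matrix $M_m$ over $R$ of size $bD_m$.

Suppose $x$ is large and $M_{x,G_x}$ is singular. The group $G_x$
contains some $H_s$. By Propositions \ref{dich}(2) and \ref{test}(1),
$$
\dim\ker x(M_m)\ge D_m-O(m^{d-1})\ge\tfrac34D_m
$$
for large $m$. So it remains to verify the hypothesis of Proposition
\ref{count}.

Let $f=\det M_{x_0,\Gamma}\in\cO[[\Gamma]]$. The characters $\kappa^a$,
for $a\in\Zp$, are distinct. By Weierstrass preparation, the continuous
function $a\mapsto\kappa^a(f)$ on $\Zp$ therefore has a finite number $z$
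of zeros. Given $j$, call an integer $a$ \emph{bad} if it is congruent
mod $p^j$ to one of these zeros. By Proposition \ref{test}(2), the bad
weights of $\lambda$ on $W_m$ have total multiplicity at most
$$
z\,(2Cm/p^j+1)\,Cm^{d-1}.
$$
Fix $j$ so that this is at most $D_m/(4b)$ for all large $m$. By
compactness there is a $B$ with $v_p(\kappa^a(f))\le B$ for every $a$
that is not bad.

Since $\rho$ is cyclotomic at $x_0$, the lattice $W_m\otimes\cO$ has a
$\Pi$-stable flag of direct summands with quotients of rank one. On these
quotients $\Pi$ acts by the characters $\kappa^a$, where $a$ runs through
the weights of $\lambda$. In a basis adapted to the flag, $x_0(M_m)$ is
block triangular. It has $D_m$ diagonal blocks of size $b$, with
determinants $\kappa^a(f)$. Delete the rows and columns of the bad
blocks. What remains is block triangular, has size at least
$(b-\frac14)D_m$, and has determinant of valuation at most $BD_m$. The
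change of basis is invertible over $\cO$, so in the original basis too
some minor of this size has valuation at most $BD_m$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fixed}}
\label{proofs}

It remains to control the Selmer groups in all towers by a single matrix
over $\cR$. For this we use the $1$-cocycles of a Selmer complex in the
sense of \cite{Ne}. If $W$ is a discrete $\cR$-module, let $Z(W)$ be the
group of tuples $(z,(y_v)_{v\mid p})$ such that
$z:G_S\to T\otimes_RW$ is a continuous cocycle,
$y_v\in T_v^-\otimes_RW$, and
$$
z(\sigma)\ \text{ has image }\ (\sigma-1)y_v\ \text{ in }\
T_v^-\otimes_RW\qquad\text{for all }\sigma\in G_{K_v}.
$$
Make the same definition when $W$ is a finite dimensional continuous
representation of $\Pi$ over $L_x$, with $R$ acting through $x$.

\begin{lem}
\label{rep}
There is a finitely generated compact $\cR$-module $Y$ such that
$Z(W)=\Hom_\cR(Y,W)$, functorially, for $W$ of either kind.
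\end{lem}

\begin{proof}
Write ${}^\vee$ for the Pontryagin dual, and put $Y=Z(\cR^\vee)^\vee$.
For discrete $W$, an element of $Z(W)$ gives by functoriality a map
$W^\vee=\Hom_\cR(W,\cR^\vee)\to Z(\cR^\vee)$, and dually a continuous map
$Y\to W$. The resulting map $Z(W)\to\Hom_\cR(Y,W)$ is bijective for
$W=\cR^\vee$. Both functors commute with direct sums, and both are left
exact because $T$ and the $T_v^-$ are free. Every discrete module embeds
in a direct sum of copies of $\cR^\vee$, so the map is always bijective.

The ring $\cR$ is local. The value of $Z$ on its residue field is finite,
since $H^1(G_S,\cdot)$ is finite on finite modules. So $Y$ is finitely
generated by Nakayama's lemma. For a vector space $W$, take the inverse
limit over the finite quotients of a stable lattice and invert $p$.
\end{proof}

Let $F/K$ correspond to a finite quotient of $\Pi$, and let
$W=L_x[\Gal(F/K)]$. By Shapiro's lemma, forgetting the $y_v$ maps $Z(W)$
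onto the space of cocycles whose class lies in $\Sel(V_x/F)$. The kernel
is $\bigoplus_vH^0(K_v,T_v^-\otimes W)$, and the coboundaries have
dimension $h[F:K]-\dim H^0(F,V_x)$. Hence
\begin{equation}
\label{dim}
-h\ \le\ \dim Z(W)-h[F:K]-\rk(V_x/F)\ \le\
h\cdot\#\{\text{primes of $F$ above $p$}\}.
\end{equation}

\begin{prop}
\label{matrix}
Suppose $x_0$ and $G$ satisfy the hypotheses of Theorem \ref{fixed}. Then
there is a square matrix $M$ over $\cR$ such that:
\begin{enumerate}
\item
$M_{x_0,G}$ is regular,
\item
if $x$ is a point, $G'=\Gal(F'_\infty/K)$ is as in Definition \ref{hp},
and $M_{x,G'}$ is regular, then $V_x$ has the Harris property over
$F'_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be the rank of $Y_0=\cO_{x_0}[[G]]\otimes_\cR Y$ over
$\cO_{x_0}[[G]]$. Harris's formula \cite[Theorem 1.10]{Ha2} says that the
$G^{p^n}$-coinvariants of $Y_0$ have rank $r[F_n:K]+o([F_n:K])$ over
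$\cO_{x_0}$. By Lemma \ref{rep}, that rank is the dimension of
$Z(L_{x_0}[G/G^{p^n}])$. The decomposition groups above $p$ are infinite,
so $F_n$ has $o([F_n:K])$ primes above $p$. Now \eqref{dim} gives $r=h$.

Choose $b+h$ generators of $Y$, with $b\ge1$. The relations among them
are row vectors over $\cR$, and their images span a space of dimension
$b$ over the skew field of $\cO_{x_0}[[G]]$. Choose $b$ relations with
independent images, and then $b$ columns on which those images form an
invertible matrix. Let $M$ be the resulting $b\times b$ matrix over
$\cR$. Then (1) holds.

Let $x$ and $G'$ be as in (2), with $G'$ of dimension $d'$ and with
layers $F'_n$. A homomorphism $Y\to W$ that kills the other $h$
generators takes the $b$ chosen ones to an element of
$\ker(M\mid W^b)$. Thus
$$
\dim Z(W)\le h\dim W+\dim\ker(M\mid W^b).
$$
Take $W=L_x[\Gal(F'_n/K)]$. Then \eqref{dim} and Proposition
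\ref{dich}(1) give $\rk(V_x/F'_n)=O(p^{(d'-1)n})$.

Finally let $W$ be the module of continuous functions
$G'\to L_x/\cO_x$. By Lemma \ref{rep}, $Z(W)$ is dual to
$\cO_x[[G']]\otimes_\cR Y$, which has rank at most $h$ because $M_{x,G'}$
is regular. An element of $T\otimes W$ gives an element of $Z(W)$, made
up of its coboundary and its images in the $T_v^-\otimes W$. The dual of
$T\otimes W$ is free of rank $h$ over $\cO_x[[G']]$. The kernel of
$T\otimes W\to Z(W)$ lies in $H^0(F'_\infty,T\otimes(L_x/\cO_x))$, which
is cofinitely generated over $\cO_x$. Hence the cokernel of this map has
torsion dual. By Shapiro's lemma, the Selmer group over $F'_\infty$ is a
quotient of that cokernel. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $M$ from Proposition \ref{matrix}, of size $b$. Let $d=\dim G$ and
$D_n=p^{dn}$, and let $M_n$ be the matrix of $M$ acting on
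$R[G/G^{p^n}]^b$. Write $\cO=\cO_{x_0}$ and $A=\cO[G/G^{p^n}]$.

Clearing denominators gives $M_{x_0,G}M'=\pi^\mu u\cdot1$, with
$u\in\cO[[G]]$ not divisible by $\pi$. So $\pi^\mu$ times the cokernel of
$x_0(M_n)$ is a quotient of $(A/uA)^b$. By Lemma \ref{modp} it has
$O(p^{(d-1)n})$ generators over $\cO$. Thus all but $O(p^{(d-1)n})$ of
the elementary divisors of $x_0(M_n)$ divide $\pi^\mu$, and the
hypothesis of Proposition \ref{count} holds with $B=b\,v_p(\pi^\mu)$.
By that proposition and Proposition \ref{dich}(2), $M_{x,G}$ is singular
for only finitely many $x$. Now apply Proposition \ref{matrix}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The point $x_0$ and the cyclotomic $\Zp$-extension satisfy the hypotheses
of Theorem \ref{fixed}. So Proposition \ref{matrix}, with $G=\Gamma$,
provides a matrix $M$ with $\det M_{x_0,\Gamma}\ne0$. By Theorem
\ref{alg}, $M_{x,G_x}$ is regular for all but finitely many large $x$.
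For those $x$, Proposition \ref{matrix}(2) shows that $V_x$ has the
Harris property over $F_{x,\infty}$. Taking $H=H_s\subset G_x$ in
Definition \ref{hp} gives the stated bound for the fields $F_{x,n}$.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[AB]{AB}
K. Ardakov, K. A. Brown, Primeness, semiprimeness and localisation in
Iwasawa algebras, \emph{Trans. Amer. Math. Soc.} {\bf 359} (2007).

\bibitem[BH]{BH}
P. N. Balister, S. Howson, Note on Nakayama's lemma for compact
$\Lambda$-modules, \emph{Asian J. Math.} {\bf 1} (1997).

\bibitem[BD]{BD}
J. Bella\"iche, M. Dimitrov, On the eigencurve at classical weight $1$
points, \emph{Duke Math. J.} {\bf 165} (2016).

\bibitem[CFKS]{CFKS}
J. Coates, T. Fukaya, K. Kato, R. Sujatha, Root numbers, Selmer groups,
and non-commutative Iwasawa theory, \emph{J. Algebraic Geom.} {\bf 19}
(2010).

\bibitem[CG]{CG}
J. Coates, R. Greenberg, Kummer theory for abelian varieties over local
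fields, \emph{Invent. Math.} {\bf 124} (1996).

\bibitem[CH]{CH}
J. Coates, S. Howson, Euler characteristics and elliptic curves II,
\emph{J. Math. Soc. Japan} {\bf 53} (2001).

\bibitem[DDMS]{DDMS}
J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$
groups}, 2nd ed., Cambridge University Press (1999).

\bibitem[EPW]{EPW}
M. Emerton, R. Pollack, T. Weston, Variation of Iwasawa invariants in
Hida families, \emph{Invent. Math.} {\bf 163} (2006).

\bibitem[FW]{FW}
B. Ferrero, L. Washington, The Iwasawa invariant $\mu_p$ vanishes for
abelian number fields, \emph{Ann. of Math.} {\bf 109} (1979).

\bibitem[Fu]{Fu}
W. Fu, Sharp bounds for multiplicities of Bianchi modular forms,
\emph{Ann. of Math.} {\bf 200} (2024).

\bibitem[GV]{GV}
R. Greenberg, V. Vatsal, Iwasawa theory for Artin representations I,
\emph{Adv. Stud. Pure Math.} {\bf 86} (2020).

\bibitem[HV]{HV}
Y. Hachimori, O. Venjakob, Completely faithful Selmer groups over Kummer
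extensions, \emph{Doc. Math.}, Extra Volume (2003).

\bibitem[Ha1]{Ha1}
M. Harris, $p$-adic representations arising from descent on abelian
varieties, \emph{Compositio Math.} {\bf 39} (1979).

\bibitem[Ha2]{Ha2}
M. Harris, Correction to the preceding paper, \emph{Compositio Math.}
{\bf 121} (2000).

\bibitem[Hi]{Hi}
H. Hida, Galois representations into $\GL_2(\Zp[[X]])$ attached to
ordinary cusp forms, \emph{Invent. Math.} {\bf 85} (1986).

\bibitem[HS]{HS}
R. H\"ubl, I. Swanson, Discrete valuations centered on local domains,
\emph{J. Pure Appl. Algebra} {\bf 161} (2001).

\bibitem[HL]{HL}
P.-C. Hung, M. F. Lim, On the growth of Mordell--Weil ranks in $p$-adic
Lie extensions, arXiv:1902.01068.

\bibitem[Ka]{Ka}
K. Kato, $p$-adic Hodge theory and values of zeta functions of modular
forms, \emph{Ast\'erisque} {\bf 295} (2004).

\bibitem[L\"u]{Lu}
W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional
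analogues, \emph{Geom. Funct. Anal.} {\bf 4} (1994).

\bibitem[Mak]{Mak}
A. Maksoud, \emph{Th\'eorie d'Iwasawa des motifs d'Artin}, thesis, Lille
(2019).

\bibitem[Mar]{Mar}
S. Marshall, Bounds for the multiplicities of cohomological automorphic
forms on $\GL_2$, \emph{Ann. of Math.} {\bf 175} (2012).

\bibitem[MR]{MR}
B. Mazur, K. Rubin, Growth of Selmer rank in nonabelian extensions of
number fields, arXiv:math/0703363.

\bibitem[Ne]{Ne}
J. Nekov\'a\v{r}, Selmer complexes, \emph{Ast\'erisque} {\bf 310} (2006).

\bibitem[OA1]{OA1}
OpenAI, preprint on the finiteness of Tate--Shafarevich groups (2026), as
cited in T.~Gehrunger, The Parity Conjecture for semistable genus-$2$
Jacobians, arXiv:2612.48326.

\bibitem[OA2]{OA2}
OpenAI, preprint on the $p$-adic Schanuel conjecture (December 2026), as
cited in Varying-prime rigidity for $p$-adic exponentials and abelian
formal groups, arXiv:2612.39936.

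\bibitem[Ray]{Ray}
A. Ray, Asymptotic growth of Mordell--Weil ranks of elliptic curves in
noncommutative towers, arXiv:2109.07457.

\bibitem[Re]{Re}
D. Rees, Izumi's theorem, in \emph{Commutative algebra}, Math. Sci. Res.
Inst. Publ. {\bf 15}, Springer (1989).

\bibitem[Ri]{Ri}
K. Ribet, Galois representations attached to eigenforms with Nebentypus,
in \emph{Modular functions of one variable V}, Lecture Notes in Math.
{\bf 601}, Springer (1977).

\bibitem[Ro]{Ro}
D. Rohrlich, $L$-functions and division towers, \emph{Math. Ann.}
{\bf 281} (1988).

\bibitem[W1]{W1}
A. Wiles, On ordinary $\lambda$-adic representations associated to
modular forms, \emph{Invent. Math.} {\bf 94} (1988).

\bibitem[W2]{W2}
A. Wiles, The Iwasawa conjecture for totally real fields,
\emph{Ann. of Math.} {\bf 131} (1990).

\end{thebibliography}

\end{document}
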